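\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}{{\rm S}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\newcommand{\ggamma}{{\boldsymbol\gamma}}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\prob}[1]{\mathscr P(#1)}
\newcommand{\probt}[1]{\mathscr P_2(#1)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\LIM}{LIM}

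\title{The continuity equation on metric measure spaces\\
without the Hopf-Lax formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gigli and Han that identifies, among
curves of measures with bounded compression on a metric measure space, the
2-absolutely continuous ones with the solutions of the continuity equation.
The Hamilton-Jacobi theory behind the original proof is replaced by a
one-dimensional maximum principle, in which the equation is tested against a
single Kantorovich potential.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the works of Benamou-Brenier \cite{BB} and Otto \cite{Otto}, the velocity
of a curve $(\mu_t)$ in $(\probt{\R^d},W_2)$ has been described through the
continuity equation
\[
\partial_t\mu_t+\nabla\cdot(v_t\mu_t)=0.
\]
The precise statement is due to Ambrosio, Gigli and Savar\'e
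\cite[Theorem 8.3.1]{AGS08}, and Gigli and Han \cite[Theorem 3.5]{GH} proved a
version of it on any complete separable metric space $(X,\sfd)$ carrying a Radon
measure $\mm$. There the vector fields become functionals $L_t$ on the Sobolev
class $\s^2(X)$, the equation reads $\frac{\d}{\d t}\int f\,\d\mu_t=L_t(f)$, and
the size of the functionals is measured by a function $N\in L^2(0,1)$ for which
\begin{equation}\label{eq:intro1}
\Big|\frac{\d}{\d t}\int f\,\d\mu_t\Big|
\leq N_t\Big(\int|Df|^2\,\d\mu_t\Big)^{1/2}.
\end{equation}
Their theorem says that a $W_2$-continuous curve with $\mu_t\leq C\mm$ solves
such an equation exactly when it is 2-absolutely continuous, and that $N_t$ is
then its metric speed.

The main difficulty is to pass from \eqref{eq:intro1} to a bound on $W_2$. In
\cite{GH} this is done by the method of Kuwada \cite{Kuwada}: the equation is
tested against the Hopf-Lax evolution $Q_t\varphi$ of a Lipschitz function. One
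needs to know that $Q_t\varphi$ is a subsolution of the Hamilton-Jacobi equation
on an arbitrary metric space, which is a theorem of \cite{AGS14}. One must also
differentiate $\int Q_t\varphi\,\d\mu_t$, where both the function and the
measure move; in \cite{GH} this takes a time discretization, the Dunford-Pettis
theorem and a semicontinuity property of the slopes of $Q_t\varphi$. The version
for extended metric spaces by Ambrosio, Erbar and Savar\'e
\cite[Theorem 7.3]{AES} also relies on the Hopf-Lax formula. For equations
driven by derivations, a different route goes through superposition principles,
obtained by embedding in $\R^\infty$ \cite{AT} or by decomposing metric currents
\cite{ST}. See \cite{ALS} for a recent account and for the case of $W_1$.

\bigskip

The purpose of this note is to prove the theorem of Gigli and Han, in its
original generality, with test functions that do not depend on time.

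Let us describe the idea. Put $w(t):=W_2(\mu_t,\mu_0)$, fix a time $s$ and let
$\varphi$ be a Kantorovich potential from $\mu_s$ to $\mu_0$. Up to an additive
constant, $t\mapsto\int\varphi\,\d\mu_t$ touches $\frac12w^2$ from below at
$t=s$. Moreover the slope of $\varphi$ is controlled by the distance over which
mass is transported, so that $\int|D\varphi|^2\,\d\mu_s\leq w(s)^2$. Formally,
\eqref{eq:intro1} then gives
\[
w(s)w'(s)=\frac{\d}{\d t}\Big|_{t=s}\int\varphi\,\d\mu_t\leq N_s\,w(s),
\]
that is, $w'\leq N$.

Both ingredients are known. The slope bound is
\cite[Proposition 3.9]{AGS14}. The formula for the derivative of $W_2^2$ is
\cite[Theorem 8.4.7]{AGS08} and, in our setting, \cite[Proposition 3.10]{GH};
transport distances are differentiated in a similar way in stability estimates,
see for instance \cite{Seis}. In \cite{AGS08,GH}, however, the formula is
derived for curves already known to be absolutely continuous. As a proof of
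absolute continuity the computation has two defects: $w$ is only known to be
continuous, and \eqref{eq:intro1} holds outside a negligible set of times which
depends on $\varphi$ and might contain $s$. Our observation is that both
disappear if \eqref{eq:intro1} is used in integral form, just to the left of the
first maximum point of
\[
t\mapsto w(t)-\lambda\int_0^tN_r\,\d r,\qquad\lambda>1.
\]
One potential at one time is then enough, and $w$ is never differentiated.

\bigskip

In the easier implication, from absolute continuity to the equation, we start as
in \cite{GH} from Lisini's lifting of the curve \cite{Lisini}. We then define
$L_t$ as a Banach limit of difference quotients. This standard device takes the
place of the localization argument of \cite[Section 3.2]{GH} and, like it, needs
no separability of $\s^2(X)$.

The results we quote are thus Kantorovich duality, Lisini's theorem and the
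basic calculus rules in $\s^2(X)$. All of them are among the preliminaries of
\cite{GH}, and Lisini's theorem plays no role in the passage from the equation
to absolute continuity.

Finally, the equation is only imposed on functions in $L^1\cap\s^2(X)$, and when
$\mm$ is infinite a bounded Lipschitz function need not be in this class. This
point concerns the functions $Q_t\varphi$ as much as our potential, and is left
implicit in \cite{GH}. We settle it in Lemma \ref{le:cut}, which a reader
interested only in finite measures can skip.

\section{Preliminaries}

\subsection{Metric spaces and optimal transport}

Throughout, $(X,\sfd)$ is a complete and separable metric space. The ascending
slope of a Lipschitz function $f:X\to\R$ is the bounded Borel function
\[
\lip^+(f)(x):=\varlimsup_{z\to x}\frac{(f(z)-f(x))^+}{\sfd(z,x)},
\]
understood to be $0$ at isolated points.

A curve $\gamma:[0,1]\to X$ is absolutely continuous (resp.\ 2-absolutely
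continuous) if $\sfd(\gamma_t,\gamma_s)\leq\int_t^sg_r\,\d r$ for all $t<s$ and
some $g$ in $L^1(0,1)$ (resp.\ $L^2(0,1)$). The metric speed
$|\dot\gamma_t|:=\lim_{h\to0}\sfd(\gamma_{t+h},\gamma_t)/|h|$ then exists for
a.e.\ $t$ and is the a.e.\ smallest such $g$. We write $\e_t(\gamma):=\gamma_t$.

We denote by $\prob X$ the Borel probability measures on $X$ and by $\probt X$
those with finite second moment. For $\mu,\nu\in\probt X$, $W_2^2(\mu,\nu)$ is
the minimum of $\int\sfd^2\,\d\ggamma$ over the couplings $\ggamma$ of $\mu$ and
$\nu$. In order to have bounded potentials we also use the distance $W_{2,R}$
built in the same way from $\sfd_R:=\min\{\sfd,R\}$, $R>0$. We have
\begin{equation}\label{eq:trunc}
W_{2,R}(\mu,\nu)\uparrow W_2(\mu,\nu)\qquad\text{as }R\uparrow\infty.
\end{equation}
Indeed, $W_{2,R}$ increases with $R$ and is at most $W_2$. The couplings of
$\mu$ and $\nu$ form a weakly compact set, so along some sequence
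$R_k\uparrow\infty$ optimal couplings for $W_{2,R_k}$ converge to a coupling
$\ggamma$. For each $R$ we get
$\int\sfd_R^2\,\d\ggamma\leq\lim_kW_{2,R_k}^2(\mu,\nu)$, and \eqref{eq:trunc}
follows by monotone convergence.

We use Kantorovich duality in the following form, see
\cite[Theorem 5.10]{Villani}. The potentials are bounded and Lipschitz because
they are $c$-transforms for a bounded Lipschitz cost $c$.

\begin{proposition}[Kantorovich potentials]\label{prop:dual}
Given $\mu,\nu\in\probt X$ and $R>0$, there are a coupling $\ggamma$ of $\mu$
and $\nu$, optimal for $W_{2,R}$, and bounded Lipschitz functions
$\varphi,\psi:X\to\R$ such that
\begin{equation}\label{eq:dual}
\varphi(x)+\psi(y)\leq\tfrac12\sfd_R^2(x,y)\qquad\forall x,y\in X,
\end{equation}
with equality for $\ggamma$-a.e.\ $(x,y)$.
\end{proposition}

The next result is due to Lisini \cite{Lisini}.

\begin{proposition}[Lifting]\label{prop:lift}
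Every 2-absolutely continuous curve $(\mu_t)$ in $(\probt X,W_2)$ admits a
measure $\ppi\in\prob{C([0,1],X)}$, concentrated on 2-absolutely continuous
curves, with $(\e_t)_\sharp\ppi=\mu_t$ for all $t$ and
$\int|\dot\gamma_t|^2\,\d\ppi(\gamma)=|\dot\mu_t|^2$ for a.e.\ $t$.
\end{proposition}

\subsection{Metric measure spaces and Sobolev functions}

We fix a non-negative, non-zero Radon measure $\mm$ on $X$. Thus $\mm$ is
locally finite and inner regular, but it may be infinite on bounded sets. A
curve $(\mu_t)\subset\prob X$ has \emph{bounded compression} if $\mu_t\leq C\mm$
with a constant $C$ independent of $t$.

\begin{definition}[Test plans and the Sobolev class \cite{AGS14,Gigli}]
A test plan is a measure $\ppi\in\prob{C([0,1],X)}$, concentrated on absolutely
continuous curves, such that $t\mapsto(\e_t)_\sharp\ppi$ has bounded compression
and $\iint_0^1|\dot\gamma_t|^2\,\d t\,\d\ppi<\infty$. A Borel function
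$f:X\to\R$ is in $\s^2(X)$ if some non-negative $G\in L^2(\mm)$ satisfies
\[
\int|f(\gamma_1)-f(\gamma_0)|\,\d\ppi(\gamma)
\leq\iint_0^1G(\gamma_t)|\dot\gamma_t|\,\d t\,\d\ppi(\gamma)
\]
for all test plans $\ppi$. The $\mm$-a.e.\ smallest such $G$ is denoted by
$|Df|$.
\end{definition}

The class $\s^2(X)$ is a vector space on which $f\mapsto|Df|$ is subadditive and
absolutely homogeneous, and vanishes on constants. It is stable under products
of bounded elements and under the truncations $f^k:=\max\{-k,\min\{f,k\}\}$, and
the Leibniz and chain rules (see \cite{AGS14,Gigli}) give, $\mm$-a.e.,
\begin{equation}\label{eq:rules}
|D(fg)|\leq|f||Dg|+|g||Df|,\qquad\quad
|D(f-f^k)|\leq\mathbf 1_{\{|f|\geq k\}}|Df|.
\end{equation}
We write $L^1\cap\s^2(X)$ for the $\mm$-integrable elements of $\s^2(X)$. If $f$
is bounded and Lipschitz and $\mm(\supp f)<\infty$, then
\begin{equation}\label{eq:slope}
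f\in L^1\cap\s^2(X)\qquad\text{and}\qquad|Df|\leq\lip^+(f)\quad\mm\text{-a.e.}
\end{equation}
To see this, let $\gamma$ be absolutely continuous and let $t\in(0,1)$ be a time
at which $(f\circ\gamma)'$ and $|\dot\gamma|$ exist. Taking difference quotients
on the side of $t$ towards which $f\circ\gamma$ increases, we find
$|(f\circ\gamma)'(t)|\leq\lip^+(f)(\gamma_t)|\dot\gamma_t|$. Since $\lip^+(f)$
is bounded and vanishes outside $\supp f$, it is an admissible $G$.

\section{The continuity equation $\partial_t\mu_t=L_t$}

\subsection{Some definitions and conventions}

From now on $(\mu_t)_{t\in[0,1]}\subset\probt X$ is a $W_2$-continuous curve
with $\mu_t\leq C\mm$ for all $t$. It induces on $\s^2(X)$ the seminorms
\[
\|f\|_{\mu_t}:=\Big(\int|Df|^2\,\d\mu_t\Big)^{1/2}.
\]
The image of the curve is weakly compact, hence tight, so we can fix compact
sets $K_j\subset X$ with
\begin{equation}\label{eq:tight}
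\mu_t(X\setminus K_j)\leq2^{-j}\qquad\forall t\in[0,1],\ j\geq1.
\end{equation}
We shall use that, for a Borel function $g$,
\begin{equation}\label{eq:cont}
t\mapsto\int g\,\d\mu_t\quad\text{is continuous if $g\in L^1(\mm)$ or $g$ is
bounded.}
\end{equation}
In the first case approximate $g$ in $L^1(\mm)$ by bounded continuous functions,
and in the second by the functions $g\mathbf 1_{K_j}\in L^1(\mm)$. The integrals
converge uniformly in $t$, by $\mu_t\leq C\mm$ and by \eqref{eq:tight}
respectively.

\subsection{A cut-off argument}

If $\mm$ is finite, the next lemma holds with $\chi_n\equiv1$. If $\mm$ is
finite on bounded sets, the usual cut-offs of large balls will do. For the
general case we use the distances from a sequence of compact sets, in the spirit
of the proofs of tightness of capacities \cite{RS} and of the penalization in
\cite{EB}.

\begin{lemma}\label{le:cut}
There are Lipschitz functions $\chi_n:X\to[0,1]$ with $\mm(\supp\chi_n)<\infty$
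and
\[
\lim_{n\to\infty}\ \sup_{t\in[0,1]}
\int\big(1-\chi_n+\lip^+(\chi_n)^2\big)\,\d\mu_t=0.
\]
\end{lemma}

\begin{proof}
Put $\eta_j:=(1-j\,\sfd(\cdot,K_j))^+$ and
$\eta_{n,k}:=\min_{n\leq j\leq k}\eta_j$. The function $\eta_j$ is $j$-Lipschitz
and takes its maximum value $1$ on $K_j$, where its ascending slope therefore
vanishes. At any point, the ascending slope of a minimum is at most that of a
function realizing the minimum there. Hence \eqref{eq:tight} gives
\[
\int\big(1-\eta_{n,k}+\lip^+(\eta_{n,k})^2\big)\,\d\mu_t
\leq\sum_{j\geq n}(1+j^2)2^{-j}\qquad\forall t\in[0,1],\ k\geq n,
\]
and we can take $\chi_n:=\eta_{n,k}$ for any $k\geq n$ such that
$\mm(\supp\eta_{n,k})<\infty$.

If there were no such $k$, we could pick compact sets
$H_k\subset\supp\eta_{n,k}$ with $\mm(H_k)\geq k$ for all $k\geq n$. For each
$j\geq n$, their union lies within distance $1/j$ of the compact set
$K_j\cup H_n\cup\dots\cup H_j$, so it is totally bounded. Its closure would be a
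compact set of infinite measure, which is impossible.
\end{proof}

\subsection{Main theorem}

The notion of solution is that of \cite[Definition 3.4]{GH}. The essential
supremum of a family of measurable functions of $t$ is the a.e.\ smallest
measurable function that dominates each of them a.e.

\begin{definition}[Solutions of $\partial_t\mu_t=L_t$]\label{def:sol}
Given maps $L_t:\s^2(X)\to\R$, $t\in[0,1]$, the curve $(\mu_t)$ is a solution of
$\partial_t\mu_t=L_t$ if:
\begin{itemize}
\item[a)] $t\mapsto L_t(f)$ is Lebesgue measurable for each $f\in\s^2(X)$, and
the formula
\begin{equation}\label{eq:N}
\tfrac12N_t^2:=\esssup_{f\in\s^2(X)}\Big(L_t(f)-\tfrac12\|f\|_{\mu_t}^2\Big)
\end{equation}
defines a non-negative function $N\in L^2(0,1)$;
\item[b)] for each $f\in L^1\cap\s^2(X)$, the function $t\mapsto\int f\,\d\mu_t$
is absolutely continuous, with derivative $L_t(f)$ at a.e.\ $t$.
\end{itemize}
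\end{definition}

For a solution and $f\in L^1\cap\s^2(X)$, applying (b) and \eqref{eq:N} to the
rational multiples of $f$ shows that, for a.e.\ $t$,
\[
\alpha\frac{\d}{\d t}\int f\,\d\mu_t=L_t(\alpha f)
\leq\frac12N_t^2+\frac{\alpha^2}2\|f\|_{\mu_t}^2\qquad\forall\alpha\in\Q.
\]
Optimizing in $\alpha$ we obtain
\begin{equation}\label{eq:bound}
|L_t(f)|\leq N_t\|f\|_{\mu_t}\qquad\text{for a.e.\ }t.
\end{equation}
If the maps $L_t$ are linear, the same argument gives \eqref{eq:bound} for every
$f\in\s^2(X)$.

\begin{theorem}[Gigli-Han]\label{thm:main}
For a $W_2$-continuous curve $(\mu_t)\subset\probt X$ with bounded compression,
these two conditions are equivalent:
\begin{itemize}
\item[i)] $(\mu_t)$ is 2-absolutely continuous in $(\probt X,W_2)$;
\item[ii)] $(\mu_t)$ solves $\partial_t\mu_t=L_t$ for some maps
$L_t:\s^2(X)\to\R$.
\end{itemize}
In this case every family as in (ii) satisfies $|\dot\mu_t|\leq N_t$ for a.e.\
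$t$. The maps $L_t$ can be chosen linear, and for every such choice
\begin{equation}\label{eq:speed}
N_t=|\dot\mu_t|\qquad\text{for a.e.\ }t\in[0,1].
\end{equation}
\end{theorem}

\begin{proof}$\ $\\
\noindent$\mathbf{(i)\Rightarrow(ii)}$ Let $\ppi$ be given by Proposition
\ref{prop:lift}. Restricting the curves to $[t,s]$ and rescaling time turns
$\ppi$ into a test plan, so for $f\in\s^2(X)$ and $t<s$ the Cauchy-Schwarz
inequality gives
\begin{equation}\label{eq:easy}
\int|f(\gamma_s)-f(\gamma_t)|\,\d\ppi
\leq\int_t^s\!\!\int|Df|(\gamma_r)|\dot\gamma_r|\,\d\ppi\,\d r
\leq\int_t^s|\dot\mu_r|\,\|f\|_{\mu_r}\,\d r.
\end{equation}
Here $r\mapsto\|f\|_{\mu_r}$ is continuous by \eqref{eq:cont}. Thus
$I_f(t):=\int(f(\gamma_t)-f(\gamma_0))\,\d\ppi$ is absolutely continuous in $t$
and linear in $f$, and it equals $\int f\,\d(\mu_t-\mu_0)$ when
$f\in L^1\cap\s^2(X)$.

Fix a Banach limit $\LIM$; all we use is that it is a linear functional on
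bounded sequences lying between $\varliminf$ and $\varlimsup$. If $t\in(0,1)$ is
a Lebesgue point of $|\dot\mu|$, put $h_n:=(1-t)/n$ and
\[
L_t(f):=\LIM_{n\to\infty}\frac{I_f(t+h_n)-I_f(t)}{h_n},\qquad f\in\s^2(X).
\]
By \eqref{eq:easy} the quotients are bounded and
$|L_t(f)|\leq|\dot\mu_t|\|f\|_{\mu_t}$. For the remaining $t$ put $L_t:=0$. Each
$L_t$ is linear, and for each $f$ we have $L_t(f)=I_f'(t)$ for a.e.\ $t$. This
gives measurability and condition (b). Finally
$L_t(f)-\frac12\|f\|_{\mu_t}^2\leq\frac12|\dot\mu_t|^2$ for a.e.\ $t$, so
$N\leq|\dot\mu|$ a.e.\ and (a) holds.

\medskip
\noindent$\mathbf{(ii)\Rightarrow(i)}$ We first note that every bounded
Lipschitz function $f$ satisfies
\begin{equation}\label{eq:test}
\int f\,\d(\mu_s-\mu_t)\leq\int_t^sN_r\,\|\lip^+(f)\|_{L^2(\mu_r)}\,\d r
\qquad\forall t<s.
\end{equation}
If $\mm(\supp f)<\infty$, this follows from \eqref{eq:slope}, (b) and
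\eqref{eq:bound}. In general, add a constant so that $f\geq0$, apply
\eqref{eq:test} to $\chi_nf$, and let $n\to\infty$ using Lemma \ref{le:cut} and
the inequality $\lip^+(\chi_nf)\leq\lip^+(f)+(\sup f)\,\lip^+(\chi_n)$.

Now fix $0\leq a<b\leq1$, $R>0$ and $\lambda>1$, and define on $[a,b]$
\[
w(t):=W_{2,R}(\mu_t,\mu_a),\qquad\quad u(t):=w(t)-\lambda\int_a^tN_r\,\d r.
\]
Both functions are continuous, because $W_{2,R}\leq W_2$. We claim that
$u\leq0$. Suppose not, and let $s$ be the first point at which $u$ attains its
maximum. Since $u(a)=0<u(s)$, we have $s>a$ and $w(s)>0$.

Take $\ggamma,\varphi,\psi$ from Proposition \ref{prop:dual} for the pair
$(\mu_s,\mu_a)$. If equality holds in \eqref{eq:dual} at $(x,y)$, then for all
$z\in X$
\[
\varphi(z)-\varphi(x)\leq\tfrac12\sfd_R^2(z,y)-\tfrac12\sfd_R^2(x,y)
\leq\sfd(z,x)\big(\sfd_R(x,y)+\tfrac12\sfd(z,x)\big),
\]
so that $\lip^+(\varphi)(x)\leq\sfd_R(x,y)$. Squaring and integrating against
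$\ggamma$, we see that the function $g(r):=\|\lip^+(\varphi)\|_{L^2(\mu_r)}$
satisfies $g(s)\leq w(s)<\lambda w(s)$. By \eqref{eq:cont} $g$ is continuous, so
we can choose $t\in(a,s)$ close enough to $s$ that
\begin{equation}\label{eq:close}
g(r)\leq\lambda\,\frac{w(s)+w(t)}2\qquad\forall r\in[t,s].
\end{equation}
By \eqref{eq:dual} we have
$\int\varphi\,\d\mu_r+\int\psi\,\d\mu_a\leq\frac12w(r)^2$ for all $r\in[a,b]$,
with equality at $r=s$. Together with \eqref{eq:test} and \eqref{eq:close}, this
yields
\[
\frac{w(s)^2-w(t)^2}2\leq\int\varphi\,\d(\mu_s-\mu_t)
\leq\int_t^sN_r\,g(r)\,\d r
\leq\lambda\,\frac{w(s)+w(t)}2\int_t^sN_r\,\d r.
\]
Dividing by $\frac12(w(s)+w(t))>0$ we get $u(s)\leq u(t)$, which contradicts the
choice of $s$.

Hence $u(b)\leq0$. Letting $\lambda\downarrow1$ and $R\uparrow\infty$, by
\eqref{eq:trunc} we conclude that
\[
W_2(\mu_a,\mu_b)\leq\int_a^bN_r\,\d r.
\]
As $N\in L^2(0,1)$, the curve is 2-absolutely continuous and
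$|\dot\mu_t|\leq N_t$ for a.e.\ $t$.

\medskip
\noindent\textbf{The identity \eqref{eq:speed}.} For the family built in the
first part both inequalities are now proved. For any other linear family as in
(ii), by \eqref{eq:N} it suffices to show that each $f\in\s^2(X)$ satisfies
\begin{equation}\label{eq:last}
L_t(f)\leq|\dot\mu_t|\,\|f\|_{\mu_t}\qquad\text{for a.e.\ }t.
\end{equation}
For $f\in L^1\cap\s^2(X)$ this follows from (b) and \eqref{eq:easy}. By
linearity and \eqref{eq:bound}, property \eqref{eq:last} passes from a sequence
$(f_n)$ to $f$ whenever $\|f-f_n\|_{\mu_t}\to0$ for all $t$. If $f$ is bounded,
this applies to $f_n:=\chi_nf\in L^1\cap\s^2(X)$, thanks to Lemma \ref{le:cut},
dominated convergence and the bound
\[
|D(f-f_n)|\leq(1-\chi_n)|Df|+|f|\,\lip^+(\chi_n)
\]
given by \eqref{eq:rules} and \eqref{eq:slope}. For general $f$ it applies to
the truncations of $f$, again by \eqref{eq:rules}.
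\end{proof}

\begin{remark}
The $L_t$ are introduced in \cite{GH} as linear functionals, although the formal
definition there speaks only of maps. For non-linear maps \eqref{eq:speed} can
fail, for the trivial reason that (b) says nothing about functions outside
$L^1(\mm)$. For example, on $\R$ with the Lebesgue measure let $\mu_t$ be
uniform on $[0,1]$ for all $t$, and put $L_t(f):=0$ if $f$ is integrable and
$L_t(f):=\|f\|_{\mu_t}$ otherwise. Then $N\equiv1$, while $|\dot\mu|\equiv0$.
This is the only obstruction: if the essential supremum in \eqref{eq:N} is
restricted to $L^1\cap\s^2(X)$, the proof above gives \eqref{eq:speed} for every
family as in (ii).
\end{remark}

\end{document}
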